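\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Hm}{\dot H^{-1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The vorticity defect limit]{The vorticity defect limit of the 2D Euler equation near Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D incompressible Euler equation near Couette flow, in a periodic channel or on $\T\times\R$. In 1997 Balmforth, del-Castillo-Negrete and Young found by matched asymptotics that a layer of vorticity of width and amplitude $\ep$ evolves, on the time scale $1/\ep$, by a Vlasov equation with a logarithmic interaction. We prove this for every bounded compactly supported profile and on every bounded interval of the slow time. The vorticity converges strongly, with an algebraic rate in $\Hm$, and no smoothness, sign or stability condition is needed. The main step is a stability estimate of Yudovich type whose growth rate is set by the size of the perturbation and not by the shear. On $\T\times\R$ it also gives inviscid damping of Sobolev perturbations, at almost the linear rate, up to times of order $1/\ep$. The estimate comes from a change of variable along trajectories, whose coefficient we bound in BMO in time.
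\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T=\R/2\pi\mathbb Z$, and let the fluid fill either the cylinder $\Omega=\T\times\R$ or the channel $\T\times(-1,1)$. For a velocity of the form $(y,0)+u$, the 2D Euler equation reads
\begin{equation}\label{eq:Euler}
\omega_t+y\,\omega_x+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi=(-\psi_y,\psi_x),\qquad \Delta\psi=\omega .
\end{equation}
In the channel $\psi$ vanishes on the walls. On the cylinder $u=\nabla^\perp G*\omega$, with $G$ as in \eqref{eq:G}. Each $\omega_0\in L^1\cap L^\infty$ generates a unique global Yudovich solution, which is transported by a measure preserving flow \cite{Yu,MP}.

A \emph{vorticity defect} is a solution whose initial vorticity has size $\ep$ and occupies a layer of width $\ep$. We write it as
\begin{equation}\label{eq:scale}
\omega(t,x,y)=\ep f^\ep(\ep t,x,y/\ep),\qquad f^\ep(0)=f_0 .
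\end{equation}
In this scaling the shear and the self-induced motion of the layer balance. Balmforth, del-Castillo-Negrete and Young \cite{BCY} showed by matched asymptotic expansions that $f^\ep(t,x,v)$ should be described by the \emph{vorticity defect equation}
\begin{equation}\label{eq:defect}
f_t+vf_x+Ef_v=0,\qquad \widehat E(t,k)=-\tfrac i2\sgn(k)\,a_k\int_\R\widehat f(t,k,v)\,dv .
\end{equation}
Here the hat denotes Fourier coefficients in $x$, with $a_k=\tanh|k|$ for the channel and $a_k=1$ for the cylinder. This is a one dimensional Vlasov equation whose force is essentially the Hilbert transform of the density. It belongs to the family of nonlinear critical layer models (see \cite{St}), and it has been developed further for viscous and stratified flows \cite{Ba,BRC}. To our knowledge its derivation has remained formal. Rigorous thin layer limits are known in a different scaling, which leads to vortex sheets, and they require analytic data \cite{BP,CLS}.

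There are two obstacles. The first is the length of the time interval. The energy estimate for the difference of two solutions of \eqref{eq:Euler} loses a factor $e^{Ct}$ because of the shear. Weighting the two directions differently reaches times of order $\ep^{-1/2}$, up to logarithms, whereas the layer only begins to move at time $\ep^{-1}$. The second is that the force in \eqref{eq:defect} is a full derivative more singular than in the Vlasov--Poisson system. For bounded $f$ it need not be bounded, so the stability theory of Loeper \cite{Lo} does not apply.

The time $\ep^{-1/2}$ also appears in the theory of inviscid damping. Bedrossian and Masmoudi \cite{BM} proved that small Gevrey perturbations of Couette flow on $\Omega$ damp for all time; see \cite{IJ,HIZ} for the channel. Deng and Masmoudi \cite{DM} found instability below the critical Gevrey class, and Lin and Zeng \cite{LZ} constructed non-shear steady states whose vorticity is close to that of Couette flow in $H^s$, $s<3/2$. At low regularity on $\Omega$, the question is therefore how long damping lasts. For perturbations of size $\ep$ in $H^s$, $s>1$, Guo and Luo \cite{GL} proved damping up to time $\ep^{-\delta_s}$, where $\delta_s\to1/3$ as $s\to1$ and $\delta_s=1/2$ for $s>2$. See also \cite{GL2} for related work at low regularity.

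Our first result justifies the defect equation. Its weak solutions are defined in \S\ref{sec:weak}.

\begin{thm}\label{thm:defect}
Let $f_0$ be compactly supported in $\Omega$ with $|f_0|\le1$. Let $f^\ep$ be given by \eqref{eq:scale}, where $\omega$ is the Yudovich solution in the channel or on the cylinder. Then there is a weak solution $f$ of \eqref{eq:defect} with $f(0)=f_0$ such that, for all $T>0$ and $1\le p<\infty$,
\[
\lim_{\ep\to0}\ \sup_{0\le t\le T}\|f^\ep(t)-f(t)\|_{L^p}=0 .
\]
It is the only weak solution with this datum. Moreover there are universal constants $c,C>0$ such that, for $\ep$ small enough depending on $T$ and $f_0$,
\[
\sup_{0\le t\le T}\|f^\ep(t)-f(t)\|_{\Hm}\le C(T,f_0)\,\ep^{\,c\exp(-CT)} .
\]
\end{thm}

The estimate behind this theorem is not restricted to thin layers.

\begin{thm}\label{thm:stab}
Let $0<\delta\le\ep\le1/3$. Let $\omega,\tilde\omega$ be Yudovich solutions on $\Omega$ whose initial data have $L^\infty$ norm at most $\ep$ and $L^2$ norm at most $1$. If $\|\omega_0-\tilde\omega_0\|_{L^2}+\|u_0-\tilde u_0\|_{L^2}\le\delta$, then, with a universal constant $C$,
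\[
\|u(t)-\tilde u(t)\|_{L^2}\le C\,\delta^{\,1-C\ep t}\qquad\text{for all }t\ge0 .
\]
\end{thm}

Let $u_{\neq}$ denote $u$ minus its average in $x$.

\begin{thm}\label{thm:damp}
Let $0<\ep\le1/3$ and $0<\sigma\le1$. Suppose that $\omega_0\in L^1(\Omega)$ has $L^2$ and $L^\infty$ norms at most $\ep$, and that $\|\omega_0(\cdot,\cdot+d)-\omega_0\|_{L^2}\le\ep d^\sigma$ for $0\le d\le1$. Then, with a universal constant $C$,
\[
\|u_{\neq}(t)\|_{L^2}\le C\,\frac{\ep^{\,1-C\ep t}}{(1+t)^{\sigma}}\qquad\text{for }0\le t\le1/\ep .
\]
\end{thm}

We add some comments on these statements. The bound $|f_0|\le1$ is only a normalization, since a profile of height $M$ is reduced to this case by replacing $\ep$ with $M\ep$. Vortex patches and linearly unstable layers are allowed. For example, Rayleigh's calculation for piecewise linear shear flows shows that $\omega=-\ep\mathbf 1_{|y|<a}$, with $2a(1+\ep)=\ep$, has a mode on $\Omega$ that grows at the rate $\frac\ep2e^{-2a}$. So the time scale $1/\ep$ in Theorem \ref{thm:stab} is that of actual linear instabilities.

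Theorem \ref{thm:damp} applies with $\sigma=1$ to integrable data that are small in $H^s$ for some $s>1$, and with $\sigma=1/2$ to weak patches of finite perimeter. It gives the linear rate $\ep t^{-\sigma}$ up to time $1/(\ep\log(1/\ep))$. For small $\theta>0$ it gives the same rate with a loss $\ep^{-\theta}$ up to time $c\theta/\ep$. We do not prove a faster rate for the vertical velocity, and we make no claim about damping after time $1/\ep$.

\medskip
\underline{Strategy of the Proof:} We smooth the Biot--Savart kernel at a scale $h$, so that $|\nabla u|\lesssim\lambda:=\ep\log(1/h)$. A tangent vector $(\xi,\eta)$ along a trajectory then satisfies, to leading order,
\[
\xi'=\eta,\qquad \eta'=q\,\xi,\qquad q=\psi_{xx}.
\]
The bound $|q|\lesssim\lambda$ allows growth at the rate $\sqrt\lambda$, and this is the source of the time $\ep^{-1/2}$. We change variable to $\zeta=\eta-\beta\xi$, where $\beta'=q$. This removes $q$ from the system and leaves only $\beta$ and $\beta^2$. The growth rate drops to $\lambda$ if the mean square oscillation of $\beta$ is $O(\lambda)$ on time intervals of length $c/\lambda$.

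To prove this bound we look at the contribution to $q$ of one fluid particle as it overtakes the trajectory. Its time integral would nearly cancel if the particle passed at constant speed. The first correction to constant speed is again governed by $\beta$, and estimating it in absolute value would lose a logarithm. However it is an exact time derivative, see \eqref{eq:exact}, and an induction on the length of the interval closes. The same computation gives a smoothing estimate that controls the nonlocal term of the linearized equation. Finally, a thin layer is an approximate solution of the smoothed problem for every \emph{larger} value of $\ep$. Choosing this value according to the current error lets us continue for arbitrarily long slow times.

Several of the tools are known. The substitution $\zeta=\eta-\beta\xi$ is the quasi-derivative of Sturm--Liouville theory \cite{SS}. A change of variable that improves the time derivative of a distance between Euler flows was used in \cite{AN} for rough domains. The smoothed kernel is Krasny's \cite{Kr}, the smoothing estimate is of Kato's type \cite{Ka}, and Lemma \ref{lem:error} is a version of the error formula for Lipschitz semigroups \cite{Br}. We also use velocity averaging \cite{DL,BD}, and the Galilean symmetry that underlies the vector field method for linear damping \cite{WZZ}.

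In \S\ref{sec:notation} we set up the smoothed equation. In \S\ref{sec:weak} we define weak solutions of \eqref{eq:defect} and estimate the consistency error. The change of variable is studied in \S\ref{sec:change}, and the three theorems are proved in \S\ref{sec:proof}. Two standard lemmas are kept for the appendix, \S\ref{sec:app}.

\section{Notation and Preliminaries}\label{sec:notation}

The constants in $\lesssim$ and $O(\cdot)$ are universal unless a subscript shows otherwise. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\jap v=(1+v^2)^{1/2}$, and $(k,\nu)\in\mathbb Z\times\R$ for the Fourier variables on $\Omega$. For a vector field $j$ and a distribution $\theta$ on $\Omega$ let
\[
\|j\|_{(\ep)}=\|j_1\|_2+\ep^{-1}\|j_2\|_2,\qquad \|\theta\|_{-1,\ep}=\inf\{\|j\|_{(\ep)}:\theta=\dv j\}.
\]
We take $\|\theta\|_{\Hm}=\|\theta\|_{-1,1}$. For an interval $I$, $\beta_I$ is the mean of $\beta$ over $I$, and
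\[
\osc(\beta,\ell)=\sup_{|I|\le\ell}\Big(\frac1{|I|}\int_I|\beta-\beta_I|^2\Big)^{1/2},\qquad [\varphi]_I=|I|^{1/2}\|\varphi'\|_{L^2(I)}\quad\text{for }\varphi\in H^1_0(I).
\]
Such $\varphi$ are extended by zero. Note that $|\varphi|\le[\varphi]_I$. Our parameters will always satisfy
\[
0<h\le\ep\le1/3,\qquad L=\log(1/h)\ge1,\qquad \lambda=\ep L .
\]

The Green's function of $\Omega$ is
\begin{equation}\label{eq:G}
G(x,y)=\frac1{4\pi}\log(2\cosh y-2\cos x)=\frac{|y|}{4\pi}-\sum_{k\ne0}\frac{e^{-|k||y|}}{4\pi|k|}e^{ikx}.
\end{equation}
We treat the channel through an auxiliary equation on $\Omega$, in which a smooth kernel replaces the walls. Define
\[
Q(x,y)=e^{-y^2}\sum_{k\neq0}\frac{1-a_k}{4\pi|k|}e^{ikx},\qquad G_h(x,y)=G\big(x,\sqrt{y^2+h^2}\big),
\]
and set $\cG=G+Q$ and $\cG_h=G_h+Q$. For the cylinder $Q=0$.

\begin{lemma}\label{lem:kernel}
The kernels have the following properties.
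\begin{enumerate}
\item $\nabla\cG_h$ and all its derivatives are bounded. Also $\|\partial_x\cG_h\|_1\lesssim1$, $\|\nabla^2\cG_h\|_1\lesssim L$, and $|\partial_x^2G_h|+|\partial_x^2Q|\lesssim e^{-|y|}$ for $|y|\ge1$.
\item The symbols of convolution with $G_h$ and $Q$ are $-g_h$ and $g_Q$, where both $g_h$ and $g_Q$ are nonnegative and $\lesssim(k^2+\nu^2)^{-1}$. For $\theta\in L^1\cap L^2$,
\[
\|\nabla\cG_h*\theta\|_2\lesssim\|\theta\|_{\Hm},\qquad \|\nabla(\cG-\cG_h)*\theta\|_2\lesssim h\|\theta\|_2 .
\]
\item Each of $\partial_x^2G_h$ and $\partial_x^2Q$ equals $\sum_{n\in\mathbb Z}K_x(x+2\pi n,y)$ for a smooth function $K$ on $\R^2$ which is odd in $x$ and even in $y$. With $\varrho=(x^2+y^2)^{1/2}$,
\begin{equation}\label{eq:K}
|K_x|\lesssim(\varrho^2+h^2)^{-1},\quad|K_{xx}|\lesssim\varrho^{-3},\quad|K_{xxx}|\lesssim\varrho^{-4},\quad|K_{xy}|\lesssim|y|\varrho^{-4}.
\end{equation}
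Uniformly in $y$, the function $x\mapsto x^3K_{xx}(x,y)$ has total variation $\lesssim1$, and convolution with $K(\cdot,y)$ has norm $\lesssim1$ on $L^2(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the product formula for the sine, $G_h$ is the periodization of $\frac1{4\pi}\log(\varrho^2+h^2)$, with a constant subtracted from each term. On $|x|\le\pi$, $|y|\le2$ the two differ by a function that is smooth uniformly in $h$. This and the series in \eqref{eq:G}, used for $|y|\ge1$, give (1).

The Laplacian of $\frac1{4\pi}\log(\varrho^2+h^2)$ is the probability density $h^2/(\pi(\varrho^2+h^2)^2)$. It is a mixture of centered Gaussians and has first moment $\lesssim h$. So its Fourier transform $(k^2+\nu^2)g_h$ lies in $[0,1]$ and differs from $1$ by $O(h|(k,\nu)|)$. The claim for $g_Q$ holds because $0\le1-a_k\le2e^{-2|k|}$. If $\theta\in L^1\cap\Hm$, then $\int\theta=0$. Hence the $x$-average of $\nabla\cG_h*\theta$ vanishes as $|y|\to\infty$, and the convolution agrees with the $L^2$ function defined by the symbol. This proves (2).

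For $G_h$ take $K=x/(2\pi(x^2+y^2+h^2))$. For fixed $y$ this is a multiple of a conjugate Poisson kernel, and $x^3K_{xx}=\pi^{-1}s^4(s^2-3)(1+s^2)^{-3}$ with $s=x/\sqrt{y^2+h^2}$. For $Q$ take the Schwartz function $K=\vartheta(x)Q_x$, where $\vartheta\in C_c^\infty(\R)$ is even and $\sum_n\vartheta(x+2\pi n)=1$. In both cases (3) follows.
\end{proof}

Let $\cA_\ep$ be the convex set $\{\omega\in L^1(\Omega):|\omega|\le\ep\}$. The \emph{smoothed equation} is
\begin{equation}\label{eq:smooth}
\omega_t+U\cdot\nabla\omega=0,\qquad U=(y,0)+\nabla^\perp\cG_h*\omega .
\end{equation}
For $\omega_0\in\cA_\ep$ its flow $\Phi_t=(X_t,Y_t)$ is determined by
\[
\partial_t\Phi_t(z)=(Y_t(z),0)+\int_\Omega\nabla^\perp\cG_h(\Phi_t(z)-\Phi_t(z'))\,\omega_0(z')\,dz',\qquad\Phi_0(z)=z .
\]
After subtracting the Couette flow map, this is a smooth, globally Lipschitz ODE in the space of bounded continuous functions. So $\Phi_t$ exists for all $t\in\R$ and depends smoothly on $\omega_0\in L^1$. It is an area preserving diffeomorphism with bounded derivative. We obtain a semigroup $S_t\omega_0=\omega_0\circ\Phi_t^{-1}$ on $\cA_\ep$. Writing $U=(y-\psi_y,\psi_x)$, Lemma \ref{lem:kernel} gives
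\begin{equation}\label{eq:crude}
|\psi_x|\lesssim\ep,\qquad|\nabla^2\psi|\lesssim\lambda .
\end{equation}

\section{Weak Solutions}\label{sec:weak}

In this section we use the rescaled variables of \eqref{eq:scale}, and we write $M(t)=\iint\jap v^4|f(t)|\,dx\,dv$.

\begin{definition}
A weak solution of \eqref{eq:defect} is a weakly continuous map $f:[0,\infty)\to L^2(\Omega)$ such that $|f|\le1$, $M$ is locally bounded, and $f_t+vf_x+(Ef)_v=0$ in distributions.
\end{definition}

We call $f$ a \emph{solution of scale $\kappa$} in two cases: $\kappa>0$ and $f=f^\kappa$ is the rescaled Euler solution of Theorem \ref{thm:defect}, or $\kappa=0$ and $f$ is a weak solution of \eqref{eq:defect}. In the channel we take $\kappa$ so small that the initial layer fits, and we extend $f^\kappa$ by zero. Since the velocity is tangent to the walls, in all cases
\begin{equation}\label{eq:kin}
f_t+vf_x+(Af)_x+(Ef)_v=0\quad\text{on }\Omega,
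\end{equation}
where
\begin{equation}\label{eq:fields}
\begin{aligned}
\widehat E(k,v)&=-\tfrac i2\sgn(k)\int\gamma_k(\kappa v,\kappa v')\widehat f(k,v')\,dv',\\
\widehat A(k,v)&=\kappa\int\alpha_k(\kappa v,\kappa v')\widehat f(k,v')\,dv'.
\end{aligned}
\end{equation}
Here $-\gamma_k(y,y')/(2|k|)$ is the Green's function of the mode $k\ne0$, $\alpha_k=\partial_y\gamma_k/(2|k|)$, and $|\alpha_0|\le1$. For the cylinder $\gamma_k=e^{-|k||y-y'|}$. For the channel
\[
\gamma_k=e^{-|k||y-y'|}\,\frac{\big(1-e^{-2|k|(1-\max(y,y'))}\big)\big(1-e^{-2|k|(1+\min(y,y'))}\big)}{1-e^{-4|k|}},
\]
extended by zero outside $(-1,1)^2$. The auxiliary kernel $\cG$ corresponds to a third family,
\[
\gamma_k=e^{-|k||y-y'|}-(1-a_k)e^{-(y-y')^2}.
\]

Both the family of the given geometry and the auxiliary family satisfy
\begin{equation}\label{eq:gamma}
\gamma_k(0,0)=a_k,\qquad|\gamma_k|\lesssim1,\qquad|\nabla\gamma_k|\lesssim|k| .
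\end{equation}
Moreover $\gamma_k$ and $\alpha_k$ are finite sums of products of bounded monotone functions of $|k|$, so they have uniformly bounded variation in $k$. By summation by parts and the theorem of M.~Riesz on conjugate functions, they are uniformly bounded multipliers on $L^p(\T)$ for $1<p<\infty$. Put $n(v)=\int|f(x,v)|\,dx$. For $|f|\le1$ and every $v$ we get
\begin{equation}\label{eq:Lp}
\|E(\cdot,v)\|_{L^p(\T)}\lesssim_p\int n^{1/p},\qquad\|A(\cdot,v)\|_{L^p(\T)}\lesssim_p\kappa\int n^{1/p}.
\end{equation}

\begin{lemma}\label{lem:moment}
The Euler solutions $f^\kappa$ satisfy $M(t)\le e^{Ct}M(0)$.
\end{lemma}

\begin{proof}
The function $|f|$ has compact support and is transported, so $M'\lesssim\iint\jap v^3|f||E|$. Let $f_i$ be the restriction of $f$ to $2^i\le\jap v<2^{i+1}$, let $E_i$ be the field it produces, and let $M_i=2^{4i}\|f_i\|_1$. H\"older's inequality gives $\int\|f_i(\cdot,v)\|_{L^p(\T)}\,dv\lesssim2^{i(1-5/p)}M_i^{1/p}$. Using this with $p$ for $E_i$ and with $p'$ for $f_l$,
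\[
2^{3l}\iint|f_l||E_i|\lesssim_p2^{(i-l)(1-5/p)}M_i^{1/p}M_l^{1/p'} .
\]
Take $p=10$ if $i\le l$ and $p=2$ if $i>l$. The right side is then $\lesssim2^{-|i-l|/2}(M_i+M_l)$, and summing gives $M'\lesssim M$.
\end{proof}

From now on, $\lesssim_T$ allows dependence on $T$ and on a bound for $M$ on $[0,T]$. We write $E^0$ for the field \eqref{eq:fields} with $\kappa=0$, which is the field in \eqref{eq:defect}.

\begin{lemma}\label{lem:consist}
Let $f$ be a solution of scale $\kappa\le\ep$. Let $A^\sharp,E^\sharp$ be computed from $f$ by \eqref{eq:fields}, with either family and at any scale $\kappa^\sharp\le\ep$. Then
\begin{equation}\label{eq:consist}
\|fA^\sharp\|_{L^2((0,T)\times\Omega)}+\|f(E^\sharp-E^0)\|_{L^2((0,T)\times\Omega)}\lesssim_T\ep^{1/15}.
\end{equation}
Moreover, if $|\theta_k|\lesssim1$ and $|\theta_k'|\lesssim\ep|k|$, then for all $k_0\ge1$
\begin{equation}\label{eq:high}
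\Big(\sum_{|k|>k_0}\int_0^T\Big|\int\theta_k(v)\widehat f(t,k,v)\,dv\Big|^2dt\Big)^{1/2}\lesssim_Tk_0^{-1/4}+\ep^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The moment bound and H\"older's inequality give, for $v_0\ge1$,
\[
\int n^{1/4}+\int\jap vn^{1/2}\lesssim_T1,\qquad\int_{|v|>v_0}n^{1/2}\lesssim_Tv_0^{-3/2}.
\]
For any function $g$ we have $\int|fg|^2dx\le n(v)^{1/2}\|g(\cdot,v)\|_{L^4(\T)}^2$. So \eqref{eq:Lp} with $p=4$ yields, at each time,
\[
\|fA^\sharp\|_2\lesssim_T\ep,\qquad\|fE^\sharp\|_2\lesssim_T1,\qquad\|f(E^\sharp-E^0)\mathbf 1_{|v|>v_0}\|_2\lesssim_Tv_0^{-3/4}.
\]
The first two bounds apply in particular to the fields in \eqref{eq:kin}. Applying Lemma \ref{lem:avg} to each mode of \eqref{eq:kin} and summing the squares gives \eqref{eq:high}.

Now fix $v$ and take $\theta_k(v')=\gamma_k(\kappa^\sharp v,\kappa^\sharp v')-a_k$ and $k_0=\ep^{-4/5}$. For $|k|>k_0$ we use \eqref{eq:high}. For $|k|\le k_0$, \eqref{eq:gamma} gives $|\theta_k(v')|\lesssim\ep^{1/5}\jap v\jap{v'}$. Together,
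\[
\|(E^\sharp-E^0)(\cdot,\cdot,v)\|_{L^2((0,T)\times\T)}\lesssim_T\ep^{1/5}\jap v .
\]
Hence the second term in \eqref{eq:consist} is $\lesssim_T\ep^{1/5}v_0^{3/2}+v_0^{-3/4}$. Choose $v_0=\ep^{-4/45}$.
\end{proof}

\section{Change of variable along trajectories}\label{sec:change}

We return to the original variables, and fix a solution of \eqref{eq:smooth} with $\omega_0\in\cA_\ep$. Along a trajectory put $p=\psi_{xy}$, $q=\psi_{xx}$ and $r=\psi_{yy}$. All three are $O(\lambda)$. The tangent equation with a forcing term is
\begin{equation}\label{eq:tangent}
\xi'=-p\xi+(1-r)\eta+F_1,\qquad\eta'=q\xi+p\eta+F_2 .
\end{equation}
Let $\beta$ be any antiderivative of $q$, and define
\[
\zeta=\eta-\beta\xi,\qquad B=\beta-p .
\]
Then \eqref{eq:tangent} becomes
\begin{equation}\label{eq:new}
\begin{aligned}
\xi'&=(B-r\beta)\xi+(1-r)\zeta+F_1,\\
\zeta'&=\big(2p\beta-(1-r)\beta^2\big)\xi-(B-r\beta)\zeta+F_2-\beta F_1 .
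\end{aligned}
\end{equation}
Let $N(\ell)$ be the supremum of $\osc(\beta,\ell)$ over all trajectories. Clearly $N(\ell)\lesssim\lambda\ell$. The goal of this section is Proposition \ref{prop:key}, which removes the factor $\ell$ from this bound.

\begin{lemma}\label{lem:gronwall}
Let $I$ be an interval of length $\ell$ with endpoint $t_0$. Assume that $\lambda\le1$, $\lambda\ell\le1$ and $\ell\int_I\beta^2\le1$. With $H(t)=\int_{t_0}^tF_2$ we have
\begin{multline*}
\sup_I\big(|\xi|+\ell|\zeta-H|\big)+\ell^{1/2}\big(\|\xi'\|_{L^2(I)}+\|\eta\|_{L^2(I)}\big)\\
\lesssim|\xi(t_0)|+\ell|\zeta(t_0)|+\ell^{1/2}\big(\|H\|_{L^2(I)}+\|F_1\|_{L^2(I)}\big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $b=1+\ell|\beta|$, so that $\int_Ib^2\lesssim\ell$, and let $e=|\xi|+\ell|\zeta-H|$. By \eqref{eq:new},
\[
|e'|\lesssim\ell^{-1}b^2e+b(|H|+|F_1|),\qquad|\xi'|+|\eta|\lesssim\ell^{-1}be+|H|+|F_1| .
\]
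The claim follows from the inequalities of Gr\"onwall and Cauchy--Schwarz.
\end{proof}

In the next three lemmas we assume, for a sufficiently small universal $c_0>0$, that
\begin{equation}\label{eq:hyp}
\lambda\le c_0,\qquad\Lambda\ell\le c_0,\qquad\text{where }\Lambda=N(4\ell)+\lambda .
\end{equation}
In particular $\ell\le1/h$. Trajectories are lifted to $\R^2$, and $(D(t),P(t))$ denotes the difference of two of them. We say that they \emph{cross at time $s$ with height $w$} if $D(s)=0$ and $P(s)=w$.

\begin{lemma}\label{lem:pair}
Assume \eqref{eq:hyp}, and let two trajectories cross at time $s$ with height $w\ne0$. There is a continuous function $\bar B$ with $\osc(\bar B,4\ell)\lesssim\Lambda$ such that, for $0<|\tau|\le2\ell$,
\begin{gather}
D(s+\tau)=w\tau+wJ(\tau)+O\big(|w\tau|(\lambda+\Lambda^2\tau^2)\big),\qquad J(\tau)=\int_0^\tau(2\sigma-\tau)\bar B(\sigma)\,d\sigma,\label{eq:D}\\
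|J(\tau)|\lesssim\Lambda\tau^2,\qquad\frac12\le\frac{D(s+\tau)}{w\tau}\le2,\qquad|P(s+\tau)-w|\lesssim\lambda|w\tau|(1+|\tau|).\label{eq:twist}
\end{gather}
\end{lemma}

\begin{proof}
Translate time so that $s=0$. Along any trajectory consider the solution of \eqref{eq:tangent} with $F=0$ and $(\xi,\eta)(0)=(0,1)$. Fix $\tau$, and normalize $\beta$ to have mean zero between $0$ and $\tau$. On this interval $\beta$ and $B$ have root mean square $\lesssim\Lambda$. Lemma \ref{lem:gronwall} gives $|\xi|\lesssim|\tau|$ and $|\zeta|\lesssim1$ there. Inserting these bounds in \eqref{eq:new},
\[
\zeta(\sigma)=1+O(\Lambda|\tau|),\qquad\xi(\sigma)=\sigma+O\big(|\tau|(\lambda+\Lambda|\tau|)\big).
\]
A second insertion gives $\zeta(\sigma)=1-\int_0^\sigma B+O(\lambda+\Lambda^2\tau^2)$, and then
\[
\xi(\tau)=\int_0^\tau(\zeta+B\xi)\,d\sigma+O(\lambda|\tau|)=\tau+\int_0^\tau(2\sigma-\tau)B\,d\sigma+O\big(|\tau|(\lambda+\Lambda^2\tau^2)\big).
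\]
The last integral is $O(\Lambda\tau^2)$. It does not change when a constant is added to $B$, so we may now use the normalization $\beta(0)=0$ for all $\tau$. The equation for $\eta$ gives $|\eta(\tau)-1|\lesssim\lambda|\tau|(1+|\tau|)$.

The vector $(D,P)/w$ is the average of $(\xi,\eta)$ over the trajectories that start on the vertical segment joining the two particles at time $0$. Let $\bar B$ be the corresponding average of $B$. The bound on its oscillation follows from Minkowski's inequality. The middle estimate in \eqref{eq:twist} holds when $c_0$ is small.
\end{proof}

Let $I$ be an interval of length $\ell$ and $I^*$ the concentric interval of length $3\ell$. Let $\varphi\in H^1_0(I)$ with $[\varphi]_I\le1$, and let $K$ be either of the kernels in Lemma \ref{lem:kernel}(3).

\begin{lemma}\label{lem:cross}
Assume \eqref{eq:hyp}. If two trajectories cross at a time $s\in I^*$ with height $w\neq0$, then
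\[
\Big|\int\varphi(t)\big[K_x(D(t),P(t))-K_x(w(t-s),w)\big]dt\Big|\lesssim\frac1{\ell w^2}.
\]
\end{lemma}

\begin{proof}
Translate time so that $s=0$, and call the time variable $\tau$. Then $I\subset[-2\ell,2\ell]$.

We first replace $P$ by $w$. For $y$ between $|P|$ and $|w|$ we have $D^2+y^2\gtrsim w^2(1+\tau^2)$. Indeed, \eqref{eq:twist} gives $|P|\ge|w|/2$ when $|\tau|\le1$, and $|D|\ge|w\tau|/2$ always. As $K$ is even in $y$, \eqref{eq:K} and \eqref{eq:twist} imply
\[
|K_x(D,P)-K_x(D,w)|\lesssim\frac{|P^2-w^2|}{w^4(1+\tau^2)^2}\lesssim\frac1{w^2}\Big(\frac\lambda{1+\tau^2}+\lambda^2\Big).
\]
Next, $|D-w\tau|\lesssim|w\tau|(\lambda+\Lambda|\tau|)$. Taylor's formula, \eqref{eq:K} and \eqref{eq:D} give
\[
K_x(D,w)=K_x(w\tau,w)+wK_{xx}(w\tau,w)J(\tau)+O\Big(\frac1{w^2}\Big(\frac\lambda{1+\tau^2}+\Lambda^2\Big)\Big).
\]
The integrals of both errors over $I$ are $\lesssim w^{-2}(\lambda+\Lambda^2\ell)\lesssim w^{-2}\ell^{-1}$.

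It remains to treat the term containing $J$. Direct differentiation shows that, for $\tau\ne0$,
\begin{equation}\label{eq:exact}
\frac{J(\tau)}{\tau^3}=\Theta'(\tau),\qquad\text{where }\ \Theta(\tau)=\frac1{\tau^2}\int_0^\tau(\tau-\sigma)\bar B(\sigma)\,d\sigma .
\end{equation}
Thus $wK_{xx}(w\tau,w)J=w^{-2}\chi\Theta'$ with $\chi(\tau)=(w\tau)^3K_{xx}(w\tau,w)$. The function $\chi$ is smooth and even, vanishes at $0$, and has total variation $\lesssim1$.

Subtract a constant from $\bar B$ so that it has mean zero on $[-2\ell,2\ell]$. This leaves $J$ unchanged. Up to an error $O(\Lambda)$, $\Theta(\tau)$ is half the mean of $\bar B$ over $[-|\tau|,|\tau|]$. With Lemma \ref{lem:bmo}(2) we obtain
\[
|\Theta(\tau)-\Theta(-\tau)|\lesssim\Lambda,\qquad|\Theta(\tau)|\lesssim\Lambda\log(4\ell/|\tau|)\qquad\text{for }0<|\tau|\le2\ell .
\]
Since $\Theta$ is continuous at $0$ and $\chi\Theta'$ is bounded, we may integrate by parts on $[-2\ell,2\ell]$:
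\[
\int\varphi\chi\Theta'=-\int\varphi'\chi\Theta-\int(\varphi-\varphi(0))\chi'\Theta-\varphi(0)\int\chi'\Theta .
\]
The first term is $O(\Lambda)$ by Cauchy--Schwarz. The second is $O(\Lambda)$ because $|\varphi(\tau)-\varphi(0)|\le(|\tau|/\ell)^{1/2}$. The third is $O(\Lambda)$ because $\chi'$ is odd. As $\Lambda\le1/\ell$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sum}
Assume \eqref{eq:hyp}, and let $\mathcal K$ be $\partial_x^2G_h$ or $\partial_x^2Q$. Then for every $z\in\Omega$
\[
\int_\Omega\Big|\int\varphi(t)\,\mathcal K(\Phi_t(z')-\Phi_t(z))\,dt\Big|\,dz'\lesssim L .
\]
\end{lemma}

\begin{proof}
Let $(D,P)=\Phi_t(z')-\Phi_t(z)$. By \eqref{eq:crude} and \eqref{eq:hyp}, $P$ varies by at most $1$ on $I^*$. So the labels $z'$ for which $|P|>1/h$ at the center of $I$ contribute $\lesssim\ell e^{-1/h}\lesssim1$. For the other labels we unfold the sum in Lemma \ref{lem:kernel}(3). It then suffices to integrate
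\[
\mathcal I(z')=\Big|\int\varphi\,K_x(D,P)\,dt\Big|
\]
over those $z'\in\R^2$ with $|P|\le2/h$ on $I^*$. We split them into two classes.

\smallskip
\textbf{Case 1}: $z'$ crosses $z$ during $I^*$.

These labels lie in the image of the $C^1$ map $(s,w)\mapsto\Phi_s^{-1}(\Phi_s(z)+(0,w))$, with $s\in I^*$ and $|w|\le2/h$. Since $\Phi_s$ preserves area, the absolute value of its Jacobian is
\[
|U_1(s,\Phi_s(z))-U_1(s,\Phi_s(z)+(0,w))|\le2|w| .
\]
For $|w|\le h/\ell$ we use $\mathcal I\lesssim\ell h^{-2}$, and the contribution is $\lesssim1$. For the other $w$ we use Lemma \ref{lem:cross} and the identity
\[
\int\varphi(t)K_x(w(t-s),w)\,dt=-\frac1w\int\varphi'(t)K(w(t-s),w)\,dt .
\]
By Lemma \ref{lem:kernel}(3), the right side has $L^2(ds)$ norm $\lesssim w^{-2}\|\varphi'\|_{L^2}\le w^{-2}\ell^{-1/2}$. Hence $\int_{I^*}\mathcal I\,ds\lesssim w^{-2}$. By the area formula these labels contribute at most a constant times
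\[
\int_{h/\ell\le|w|\le2/h}\frac{dw}{|w|}\lesssim L .
\]

\smallskip
\textbf{Case 2}: $z'$ does not cross $z$ during $I^*$.

Fix $t\in I$ and $d\neq0$. For the trajectory with $(D,P)(t)=(d,y)$, let $D_\pm(y)=D(t\pm\ell)$. Apply \eqref{eq:twist} to pairs of these trajectories. It shows that $D_+$ is increasing and $D_-$ is decreasing, with difference quotients of size at least $\ell/2$. Let $y_\pm$ be their zeros.

The trajectory $y_+$ crosses $z$ at time $t+\ell$, and by \eqref{eq:twist} its height satisfies $|w|\le2|d|/\ell$. Therefore $|D_-(y_+)|\le4\ell|w|\le8|d|$, and so $|y_+-y_-|\le16|d|/\ell$. A trajectory that does not cross has $D_+(y)D_-(y)>0$, which forces $y$ to lie between $y_-$ and $y_+$. Changing variables from $z'$ to $(d,y)$ at each time, the labels of this class contribute at most a constant times
\[
\ell\int_\R\frac{\min(|d|/\ell,1/h)}{d^2+h^2}\,\mathrm dd\lesssim\log(2+\ell/h^2)\lesssim L .\qedhere
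\]
\end{proof}

Let $R$ be the Fourier multiplier with symbol $|k|(g_h+g_Q)^{1/2}$. It is bounded and self-adjoint on $L^2(\Omega)$, and $R^2$ is convolution with $\partial_x^2G_h-\partial_x^2Q$.

\begin{prop}\label{prop:key}
Let $c_1>0$ be sufficiently small, let $\lambda\le c_1$, and put $\ell_0=c_1/\lambda$. Then $N(2\ell_0)\lesssim\lambda$. Moreover, for every interval $I$ of length $\ell_0$ and every $g\in L^2(\Omega)$,
\begin{equation}\label{eq:kato}
\int_I\|R(g\circ\Phi_t^{-1})\|_2^2\,dt\lesssim L\|g\|_2^2 .
\end{equation}
The implied constants do not depend on $c_1$.
\end{prop}

\begin{proof}
Along the trajectory of $z$ we have $q(t)=\int\partial_x^2\cG_h(\Phi_t(z)-\Phi_t(z'))\,\omega_0(z')\,dz'$. If \eqref{eq:hyp} holds for $\ell$, it holds for all shorter lengths. Lemma \ref{lem:sum} and Lemma \ref{lem:bmo}(1) then give $N(\ell)\le C_1\lambda$ with $C_1$ universal. By Lemma \ref{lem:bmo}(3), $N(8\ell)\le C_2\lambda$ with $C_2$ universal. So if $\ell\le\ell_0$ and $2c_1(C_2+1)\le c_0$, then \eqref{eq:hyp} also holds for $2\ell$.

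Since $N(\ell)\lesssim\lambda\ell$, the hypothesis \eqref{eq:hyp} holds for $\ell=2^{-n}\ell_0$ when $n$ is large. By induction it holds for $2\ell_0$, and hence $N(2\ell_0)\le C_1\lambda$.

Now take $\varphi\ge0$, equal to $1$ on $I$ and supported in the concentric interval of length $2\ell_0$, with $|\varphi'|\lesssim1/\ell_0$. The left side of \eqref{eq:kato} is at most
\[
\iint g(z)g(z')\int\varphi(t)\,(\partial_x^2G_h-\partial_x^2Q)(\Phi_t(z)-\Phi_t(z'))\,dt\,dz\,dz' .
\]
The kernel is symmetric in $z,z'$, so Lemma \ref{lem:sum} and Schur's test give \eqref{eq:kato}.
\end{proof}

\section{Proof of main results}\label{sec:proof}

We first show that $S_t$ is Lipschitz with growth rate $O(\lambda)$. We then compare it with exact and approximate solutions of the unsmoothed equation.

\begin{prop}\label{prop:lip}
Let $\omega^0,\omega^1\in\cA_\ep$ and $\theta=\omega^1-\omega^0$. For $t\ge0$,
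\begin{align}
\|S_t\omega^1-S_t\omega^0\|_{-1,\ep}&\lesssim L^3e^{C\lambda t}\|\theta\|_{-1,\ep},\label{eq:lip1}\\
\|\nabla\cG_h*(S_t\omega^1-S_t\omega^0)\|_2&\lesssim e^{C\lambda t}\big(\|\theta\|_2+\|\theta\|_{\Hm}\big).\label{eq:lip2}
\end{align}
Moreover, for any datum in $\cA_\ep$, the flow $\Phi_t$ has Lipschitz constant $\lesssim L^3e^{C\lambda t}$ in the coordinates $(x,y/\ep)$.
\end{prop}

\begin{proof}
Let $\omega^\sigma=\omega^0+\sigma\theta\in\cA_\ep$ for $0\le\sigma\le1$, and let $\Phi_t$ be its flow. Write $\theta=m_0-\dv j_0$. For \eqref{eq:lip1} we take $m_0=0$ and any admissible $j_0\in L^2$. For \eqref{eq:lip2} we take $j_0=0$. Define $m$ and $j$ by
\[
m(t)\circ\Phi_t=m_0,\qquad j(t)\circ\Phi_t=(\xi,\eta):=(D\Phi_t)j_0+\omega^\sigma\partial_\sigma\Phi_t .
\]
Pairing with a test function and changing variables shows that $\partial_\sigma S_t\omega^\sigma=m-\dv j$. For almost every label, $(\xi,\eta)$ solves \eqref{eq:tangent} with
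\[
F=\omega^\sigma\,V\circ\Phi_t,\qquad V=\partial_\sigma U=\nabla^\perp\cG_h*(m-\dv j).
\]
We estimate $j$ and $V$ uniformly in $\sigma$.

Let $\mu(t)=\|m(t)\|_2+\|m(t)\|_{\Hm}$, so that $\|V\|_2\lesssim\|j\|_2+\mu$. We claim that
\begin{equation}\label{eq:mu}
\mu(t)\lesssim(1+\ep t)\,\mu(0).
\end{equation}
The modes $k\ne0$ are controlled by the conserved norm $\|m\|_2$. For the mode $k=0$, let $\phi=\phi(y)$ be a test function. Since $|Y_t-y|\lesssim\ep t$, we have $|\phi(Y_t)-\phi(y)|\le\int_{|y'-y|\le C\ep t}|\phi'(y')|\,dy'$. Hence $|\int(m(t)-m_0)\phi|\lesssim\ep t\|m_0\|_2\|\phi'\|_2$, which proves \eqref{eq:mu}.

The universal constant $c_1$ will be fixed below. If $\lambda>c_1$, then $|\nabla U|\lesssim\lambda$ and $\ep^{-1}\lesssim L$. Gr\"onwall's inequality in \eqref{eq:tangent} gives $\|j(t)\|_2\lesssim e^{C\lambda t}(\|j_0\|_2+\mu(0))$ and $|D\Phi_t|\lesssim e^{C\lambda t}$, and all the claims follow. So assume that $\lambda\le c_1$, that is, $\ell_0\ge1$.

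Let $I=[t_0,t_0+\ell_0]$, and on each trajectory normalize $\beta$ to have mean zero on $I$. By Proposition \ref{prop:key}, Lemma \ref{lem:gronwall} applies when $c_1$ is small. Let $\cE$ be the $L^2$ norm, over the labels, of the left side in that lemma. Set
\[
\cE_0=\|\xi(t_0)\|_2+\ell_0\|\zeta(t_0)\|_2,\qquad\cH=\ell_0\sup_I\|H\|_2,\qquad\bar\mu=\sup_I\mu .
\]
All these quantities are finite. Since $\|F_1\|_2\lesssim\ep(\|j\|_2+\mu)$ and $\ep\ell_0\le c_1$, the lemma gives
\begin{equation}\label{eq:E}
\cE\lesssim\cE_0+\cH+c_1(\cE+\bar\mu).
\end{equation}

\smallskip
\noindent\textbf{Controlling $\cH$:} Comparing symbols, and using $|k|\ge1$ for $k\neq0$, we can write $V_2=RW$ with
\[
\|W\|_2\lesssim\|Rm\|_2+\|Rj_1\|_2+\|j_2\|_2 .
\]
Write $\xi(t)=\xi(t_0)+\int_{t_0}^t\xi'(s)\,ds$, and apply \eqref{eq:kato} to $\xi(t_0)$ and to each $\xi'(s)$. Minkowski's inequality gives
\[
\|Rj_1\|_{L^2(I\times\Omega)}\lesssim L^{1/2}\Big(\|\xi(t_0)\|_2+\int_I\|\xi'\|_2\Big)\lesssim L^{1/2}\cE .
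\]
Applying \eqref{eq:kato} to $m_0$ as well, we get $\|W\|_{L^2(I\times\Omega)}\lesssim L^{1/2}(\cE+\bar\mu)$. For $g\in L^2$, one more use of \eqref{eq:kato} gives
\[
|\langle H(t),g\rangle|=\Big|\int_{t_0}^t\big\langle W(s),R\big((\omega^\sigma g)\circ\Phi_s^{-1}\big)\big\rangle\,ds\Big|\lesssim\ep L(\cE+\bar\mu)\|g\|_2 .
\]
Thus $\cH\lesssim c_1(\cE+\bar\mu)$. We now fix $c_1$ so small that the terms $c_1\cE$ can be absorbed in \eqref{eq:E}. This yields
\begin{equation}\label{eq:step}
\sup_I\big(\|\xi\|_2+\ell_0\|\zeta\|_2\big)\lesssim\cE_0+\bar\mu .
\end{equation}

\smallskip
\noindent\textbf{Iteration:} The normalizations of $\beta$ on two consecutive intervals differ by $O(N(2\ell_0))=O(1/\ell_0)$. So passing from one to the next changes $|\xi|+\ell_0|\zeta|$ by a bounded factor. At most $1+\lambda t/c_1$ intervals cover $[0,t]$. From \eqref{eq:step} and \eqref{eq:mu},
\begin{equation}\label{eq:iter}
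\|\xi(t)\|_2+\ell_0\|\zeta(t)\|_2\lesssim e^{C\lambda t}\big(\|\xi(0)\|_2+\ell_0\|\zeta(0)\|_2+\mu(0)\big).
\end{equation}

It remains to undo the change of variable. The function $\beta$ varies by $O(\lambda)$ on intervals of length one. Lemma \ref{lem:bmo}(2) therefore gives $|\beta|\lesssim\lambda\log(2\ell_0)\lesssim\min(1,\lambda L)$. Hence
\[
|\xi|+\ell_0|\zeta|\lesssim L\big(|\xi|+\ep^{-1}|\eta|\big),\qquad|\xi|+\ep^{-1}|\eta|\lesssim L^2\big(|\xi|+\ell_0|\zeta|\big),\qquad|\eta|\lesssim|\xi|+\ell_0|\zeta| .
\]
If $m_0=0$, \eqref{eq:iter} gives $\|j(t)\|_{(\ep)}\lesssim L^3e^{C\lambda t}\|j_0\|_{(\ep)}$. If $j_0=0$, it gives $\|V(t)\|_2\lesssim e^{C\lambda t}\mu(0)$. Integrating in $\sigma$ proves \eqref{eq:lip1} and \eqref{eq:lip2}. The bound on $D\Phi_t$ follows from the same iteration on a single trajectory, using Lemma \ref{lem:gronwall} with $F=0$.
\end{proof}

\begin{lemma}\label{lem:error}
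Let $\omega:[0,t]\to\cA_\ep$ be bounded in $L^1$ and weakly continuous in $L^2$. Suppose that
\begin{equation}\label{eq:approx}
\omega_t+y\omega_x+\dv(\omega\,\nabla^\perp\cG*\omega)=\dv\cR,\qquad\cR\in L^1(0,t;L^2).
\end{equation}
Then
\[
\|\omega(t)-S_t\omega(0)\|_{-1,\ep}\lesssim L^3e^{C\lambda t}\int_0^t\big(h\|\omega\|_2+\|\cR\|_{(\ep)}\big)\,ds .
\]
\end{lemma}

\begin{proof}
Let $\mathcal F(\omega)=\omega\nabla^\perp\cG*\omega$ and $\mathcal F_h(\omega)=\omega\nabla^\perp\cG_h*\omega$. As maps from $\cA_\ep$ with the $L^1$ distance into $L^2$, they are continuous and bounded on bounded sets. Fix $s$. The difference $\theta(\tau)=\omega(s+\tau)-S_\tau\omega(s)$ vanishes at $\tau=0$ and solves
\[
\theta_\tau+y\theta_x=\dv\mathcal J_s(\tau),\qquad\mathcal J_s(\tau)=\cR(s+\tau)-\mathcal F(\omega(s+\tau))+\mathcal F_h(S_\tau\omega(s)).
\]
Transport by Couette flow for a time $\tau\le1$ maps $\dv j$ to the divergence of a rearrangement of $(j_1+\tau j_2,j_2)$. So Duhamel's formula gives $\|\theta(\tau)\|_{-1,\ep}\le2\int_0^\tau\|\mathcal J_s\|_{(\ep)}$ for $\tau\le1$.

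Let $d(s)=\|S_{t-s}\omega(s)-S_t\omega(0)\|_{-1,\ep}$, so that $d(0)=0$. By the semigroup property and \eqref{eq:lip1},
\[
|d(s+\tau)-d(s)|\lesssim L^3e^{C\lambda t}\int_0^\tau\|\mathcal J_s\|_{(\ep)} .
\]
Hence $d$ is finite and absolutely continuous. Divide by $\tau$ and let $\tau\to0$ at a Lebesgue point of $\cR$ and $\mathcal F(\omega)$. For almost every $s$ we get
\[
|d'(s)|\lesssim L^3e^{C\lambda t}\,\big\|\cR+\omega\,\nabla^\perp(\cG_h-\cG)*\omega\big\|_{(\ep)} .
\]
We conclude with $|\omega|\le\ep$ and Lemma \ref{lem:kernel}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
In this proof $t$ and $s$ are slow times. Fix $T$.

\smallskip
\noindent\textbf{Step 1: Short times.} Let $f$ be a solution of scale $\kappa$, and take \emph{any} $\ep\in(0,1/3]$ with $\ep\ge\kappa$. Define $\omega$ from $f$ by the scaling \eqref{eq:scale} with this $\ep$. Let $A^\sharp,E^\sharp$ be the fields of the auxiliary family at scale $\ep$. By \eqref{eq:kin}, $\omega$ solves \eqref{eq:approx} with
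\[
\cR=\big(\ep^2f(A^\sharp-A),\ \ep^3f(E^\sharp-E)\big).
\]
The norm $\|\cdot\|_{-1,\ep}$ of a vorticity is $\ep^{3/2}$ times the $\Hm$ norm of its profile. By Lemma \ref{lem:consist}, applied to both pairs of fields, the integral of $\|\cR\|_{(\ep)}$ over $[0,T/\ep]$ is $\lesssim_T\ep^{3/2}\ep^{1/15}$.

Choose $h=\ep^3$. Let $S^\ep_s$ denote $S_{s/\ep}$ acting on profiles, and $\Phi^\ep_s$ its flow in the variables $(x,v)$. The factor $L^3e^{C\lambda s/\ep}$ equals $27\log^3(1/\ep)\,\ep^{-3Cs}$. So there is a universal $s_0>0$ such that it is $\lesssim\ep^{-1/45}$ for $s\le s_0$. For such $s$, Proposition \ref{prop:lip} gives
\begin{equation}\label{eq:short1}
\|S^\ep_sg-S^\ep_s\tilde g\|_{\Hm}\lesssim\ep^{-1/45}\|g-\tilde g\|_{\Hm},\qquad|D\Phi^\ep_s|\lesssim\ep^{-1/45},
\end{equation}
for integrable profiles $g,\tilde g$ bounded by $1$. If also $t+s\le T$, Lemma \ref{lem:error} gives
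\begin{equation}\label{eq:short2}
\|f(t+s)-S^\ep_sf(t)\|_{\Hm}\lesssim_T\ep^{2/45}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Long times.} Let $\kappa>0$ be small. Let $f,\tilde f$ be two solutions with datum $f_0$ and with scales at most $\kappa$, and put $d(t)=\|f(t)-\tilde f(t)\|_{\Hm}$. By \eqref{eq:short1} and \eqref{eq:short2},
\[
d(t+s)\lesssim_T\ep^{-1/45}\big(d(t)+\ep^{1/15}\big)\qquad\text{for }s\le s_0,\quad\kappa\le\ep\le1/3 .
\]
Let $\ep_n=\kappa^{(2/3)^n}$. If $\kappa$ is small enough depending on $T$, then $\kappa\le\ep_n\le1/3$ for all $n\le T/s_0$. Suppose that $d(ns_0)\lesssim_T\ep_n^{1/15}$, which is true for $n=0$. Taking $\ep=\ep_n$, we get $d\lesssim_T\ep_n^{2/45}=\ep_{n+1}^{1/15}$ on the next interval of length $s_0$. After finitely many steps,
\begin{equation}\label{eq:cauchy}
\sup_{[0,T]}d\lesssim_T\kappa^{\,c\exp(-CT)} .
\end{equation}

\smallskip
\noindent\textbf{Step 3: The limit.} By Lemma \ref{lem:moment}, the constants above are uniform over the Euler solutions $f^\kappa$. These are bounded in $L^2$. So \eqref{eq:cauchy} shows that, as $\kappa\to0$, they converge weakly in $L^2$, uniformly on $[0,T]$, to a weakly continuous $f$. The bounds on $|f|$ and $M$ pass to the limit.

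Let $\rho^\kappa=\int f^\kappa dv$ and $\rho=\int f\,dv$. By the moment bound, each Fourier coefficient of $\rho^\kappa(t)$ converges boundedly to that of $\rho(t)$. The high modes are controlled by \eqref{eq:high} with $\theta_k=1$ and $\ep=\kappa$. Hence $\rho^\kappa\to\rho$ in $L^2((0,T)\times\T)$, and the fields $E^0$ converge in the same space. With \eqref{eq:consist} we can now pass to the limit in \eqref{eq:kin}. Since $T$ is arbitrary, $f$ is a weak solution of \eqref{eq:defect}.

Finally, apply \eqref{eq:cauchy} to $f^\kappa$ and an arbitrary weak solution with datum $f_0$. This gives both the uniqueness of $f$ and the stated rate.

\smallskip
\noindent\textbf{Step 4: Strong convergence.} Let $g\in C_c^\infty(\Omega)$ and $s\le s_0$. Let $\Phi^\ep_s$ be the smoothed flow with datum $f(t)$, and put $g_\ep=g\circ(\Phi^\ep_s)^{-1}$. Since $\det D\Phi^\ep_s=1$, \eqref{eq:short1} gives $\|\nabla g_\ep\|_2\lesssim\ep^{-1/45}\|\nabla g\|_2$. As $f$ has scale $0$, \eqref{eq:short2} holds for every $\ep$. Therefore
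\[
\langle f(t),g\rangle=\langle S^\ep_sf(t),g_\ep\rangle\le\|f(t+s)\|_2\|g\|_2+C_T\,\ep^{1/45}\|\nabla g\|_2 .
\]
Letting $\ep\to0$ shows that $\|f(t)\|_2$ is nondecreasing. It is also at most $\|f_0\|_2$ by weak convergence, so it is constant. In particular $f$ is continuous in $L^2$.

If $\kappa\to0$ and $t_\kappa\to t$, then $f^\kappa(t_\kappa)$ converges weakly to $f(t)$ and has the same norm, so it converges strongly. This is uniform convergence in $L^2$ on $[0,T]$. The other values of $p$ follow from the bounds on $|f^\kappa|$ and $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Here $\cG=G$. Take $h=\delta^3$, so that $e^{C\lambda t}=\delta^{-3C\ep t}$. By Lemma \ref{lem:kernel}(2) and Lemma \ref{lem:error} with $\cR=0$,
\[
\|u(t)-\nabla^\perp G_h*S_t\omega_0\|_2\lesssim h+L^3e^{C\lambda t}ht\lesssim\delta e^{(C+1)\lambda t}.
\]
In the last step we used $ht\le\delta^2\ep t$ and $L^3\delta\lesssim1$. The same bound holds for $\tilde u$. Since $\omega_0-\tilde\omega_0$ is the curl of $u_0-\tilde u_0$, its $\Hm$ norm is $\lesssim\delta$. The theorem now follows from \eqref{eq:lip2}.
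\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:damp}]
We always have $\|u_{\neq}\|_2\le\|\omega\|_2\le\ep$ and $\|\partial_yu\|_2\le\ep$. Fix $t\le1/\ep$ and put $\delta=4\pi\ep t^{-\sigma}$. If $t<2\pi$ or $\delta>\ep$, the claim follows from the first bound. So assume that $t\ge2\pi$ and $\delta\le\ep$, and note that $\delta\ge\ep^2$.

For each $d$, the function $\tilde\omega(s,x,y)=\omega(s,x+sd,y+d)$ also solves \eqref{eq:Euler}. For $0\le d\le2\pi/t$,
\[
\|\tilde\omega_0-\omega_0\|_2+\|\tilde u_0-u_0\|_2\le\ep d^\sigma+\ep d\le\delta .
\]
Theorem \ref{thm:stab} and the bound on $\partial_yu$ give
\[
\|u(t,\cdot+td,\cdot)-u(t)\|_2\le C\delta^{1-C\ep t}+\ep d\lesssim\ep^{1-2C\ep t}\,t^{-\sigma}.
\]
The average of $u(t,x+td,y)$ over $d\in[0,2\pi/t]$ is the $x$-average of $u(t)$. Averaging the last inequality in $d$ completes the proof.
\end{proof}

\section{Appendix}\label{sec:app}

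The two lemmas below are standard. We prove them in the form used above.

\begin{lemma}\label{lem:bmo}
Let $\beta$ be a continuous function on $\R$.
\begin{enumerate}
\item If $\beta\in C^1$, then $\big(|I|^{-1}\int_I|\beta-\beta_I|^2\big)^{1/2}=\sup\{|\int\varphi\beta'|:\varphi\in H^1_0(I),\ [\varphi]_I\le1\}$.
\item If $I'\subset I$ and $|I|\le\ell$, then $|\beta_{I'}-\beta_I|\lesssim\osc(\beta,\ell)\log(2|I|/|I'|)$.
\item $\osc(\beta,2\ell)\lesssim\osc(\beta,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), integrate by parts and note that $\varphi'$ ranges over all functions in $L^2(I)$ with mean zero. If two intervals of length at most $\ell$ overlap in at least half of each, their means differ by $O(\osc(\beta,\ell))$. For (2), apply this along a chain of nested intervals from $I'$ to $I$ whose lengths at most double at each step. For (3), cover an interval by three overlapping intervals of half its length.
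\end{proof}

The next lemma is the averaging lemma of \cite{DL} with one additional source term. The proof follows the method of \cite{BD}.

\begin{lemma}\label{lem:avg}
Let $k\neq0$. Let $g:[0,T]\to L^2(\R)$ be weakly continuous and bounded in $L^1(\R)$, and suppose that $g_t+ikvg=\ep kg_1+\partial_vg_2$. If $|\theta|\lesssim1$ and $|\theta'|\lesssim\ep|k|$, then
\[
\Big\|\int\theta g\,dv\Big\|_{L^2(0,T)}\lesssim\big(|k|^{-1/4}+\ep^{1/2}\big)\Big(\|g(0)\|_{L^2(\R)}+\|(g,g_1,g_2)\|_{L^2((0,T)\times\R)}\Big).
\]
\end{lemma}

\begin{proof}
By a cutoff and Fatou's lemma we may assume that $\theta$ has compact support. Let $\Gamma=|k|^{1/2}+\ep|k|$. Adding $\Gamma g$ to both sides of the equation,
\[
g(t)=e^{-(\Gamma+ikv)t}g(0)+\int_0^te^{-(\Gamma+ikv)s}\,(\Gamma g+\ep kg_1+\partial_vg_2)(t-s)\,ds .
\]
Multiply by $\theta$, integrate in $v$, and integrate by parts in the last term. By Plancherel's theorem, $\int e^{-ikvs}\phi(v)\,dv$ has $L^2(ds)$ norm $\lesssim|k|^{-1/2}\|\phi\|_{L^2}$. This bounds the initial term. With Cauchy--Schwarz in $s$ it also gives, for any weight $w$,
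\[
\Big\|\int_0^tw(s)\int e^{-ikvs}\phi(t-s,v)\,dv\,ds\Big\|_{L^2(0,T)}\lesssim|k|^{-1/2}\|w\|_{L^2(0,\infty)}\|\phi\|_{L^2((0,T)\times\R)} .
\]
The weights that occur are $\Gamma e^{-\Gamma s}$, $\ep|k|e^{-\Gamma s}$ and $|k|se^{-\Gamma s}$. Each has $L^2$ norm $\lesssim\Gamma^{1/2}$, and $(\Gamma/|k|)^{1/2}\le|k|^{-1/4}+\ep^{1/2}$.
\end{proof}

\end{document}
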